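# The Strauss conjecture holds in dimension ten and fails in every higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $\Box u=|u|^p$ on $\mathbb R^{1+n}$ with an energy-supercritical power, and let $s_c=\frac n2-\frac2{p-1}$. We prove small-data global existence when $s_c<p+\frac32$. This covers all such powers for $n\le10$. The condition is sharp unless $p$ is an even integer. If $s_c\ge p+\frac32$, there are fixed radial data in $C_c^\infty$, arbitrarily small multiples of which have no solution in the critical Strichartz class on any time interval. If $s_c>p+\frac32$, these multiples have no radial weak solution at all. Such powers exist for every $n\ge11$.

## 1. Introduction

All solutions are real-valued. We study

$$\Box u:=(\partial_t^2-\Delta)u=|u|^p,\qquad (u,\partial_tu)|_{t=0}=(f,g),\tag{1}$$

and write

$$\alpha=\frac2{p-1},\qquad s_c=\frac n2-\alpha,\qquad Q=\frac{(n+1)(p-1)}2,\qquad m=\frac{n-1}2 .$$

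The space $L^Q(\mathbb R^{1+n})$ is the scale-invariant Strichartz space. A *weak solution on $[0,T)$* is a function $u\in L^p_{\rm loc}([0,T)\times\mathbb R^n)$ such that

$$\iint u\,\Box\varphi=\iint|u|^p\varphi+\int\big(g\,\varphi(0)-f\,\partial_t\varphi(0)\big)$$

for all $\varphi\in C_c^\infty((-\infty,T)\times\mathbb R^n)$.

Let $p_c(n)$ be the positive root of $(n-1)p^2-(n+1)p-2=0$. The existence half of the Strauss conjecture asserts that, if $p>p_c(n)$ and $u_0,u_1\in C_c^\infty$, then the data $\varepsilon(u_0,u_1)$ have a global solution for all sufficiently small $\varepsilon>0$.

### Previous results

John [7] settled the case $n=3$, and Sideris [16] proved blow-up for $p<p_c$ in high dimensions. Global existence in general dimension is due to Georgiev, Lindblad and Sogge [6] for $p_c<p\le1+\frac4{n-1}$. For larger $p$, Lindblad–Sogge [10] and Nakamura–Ozawa [12] obtained it when $p$ is an even integer or $p>\lfloor s_c\rfloor$. This includes the range up to $p=1+\frac4{n-2}$.

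For $p>1+\frac4{n-2}$, the best result I know is that of Shao and Wang [15]. They prove global existence when

$$s_c<p+\bar s_0,\qquad \bar s_0=\frac12+\frac{n-3}{2\max(n-1-p,\,n-3)}\le1 .$$

This settles $n\le9$ and leaves an interval of powers for each $n\ge10$. For $n=10$ it leaves $2<p\le3$.

Pineau and Taylor [14] found sharp Sobolev thresholds for heat and Schrödinger equations with rough nonlinearities, improving on [4]. They predict informally that their methods also improve the wave theory, and Theorem 1 is in line with that prediction. Tao [18] constructed blow-up for certain wave *systems* with bounded smooth nonlinearity when $n\ge11$.

### New results

**Theorem 1.** Let $n\ge4$ and $p\ge1+\frac4{n-2}$. Suppose that

$$s_c<p+\tfrac32$$

or that $p$ is an even integer. For every $(f,g)\in\dot H^{s_c}\times\dot H^{s_c-1}$ there are $T>0$ and a weak solution $u\in L^Q([0,T)\times\mathbb R^n)$ of (1). It is unique among weak solutions in $L^Q_{\rm loc}$. If the norm of $(f,g)$ is small enough, one can take $T=\infty$.

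The even case is known and is included for completeness.

**Theorem 2.** Let $n\ge4$, and let $p>1$ not be an even integer. There are radial $u_0,u_1\in C_c^\infty(\mathbb R^n)$ such that the following holds for the data $\varepsilon(u_0,u_1)$, for every rational $\varepsilon>0$ and every $T>0$.

- **(a)** If $s_c\ge p+\frac32$, there is no weak solution in $L^Q_{\rm loc}([0,T)\times\mathbb R^n)$.
- **(b)** If $s_c>p+\frac32$, there is no radial weak solution on $[0,T)$. This also holds for all $\varepsilon$ in a dense $G_\delta$ subset of $(0,\infty)$.
- **(c)** If $n>2p+3$, there is no locally bounded weak solution on $[0,T)$, and hence no classical solution.

The inequality $s_c\ge p+\frac32$ reads $2(p-1)^2-(n-5)(p-1)+4\le0$. We therefore obtain a complete classification.

**Corollary 3.** Let $n\ge4$ and $p\ge1+\frac4{n-2}$. The existence half of the Strauss conjecture, for solutions in $L^Q_{\rm loc}$, is false if and only if $n\ge11$, $p$ is not an even integer, and

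$$\frac{n-1-\sqrt{(n-5)^2-32}}4\le p\le\frac{n-1+\sqrt{(n-5)^2-32}}4 .$$

With the earlier results, the conjecture thus holds for $n=10$. For $n=11$ it fails exactly when $2<p\le3$.

In the interior of the interval, the failure does not depend on the choice of $L^Q$. By (b), there is no solution in any rotation-invariant class of weak solutions in which uniqueness holds. I do not exclude non-radial weak solutions outside $L^Q_{\rm loc}$, which would necessarily be non-unique. At the two endpoints I do not exclude radial weak solutions outside $L^Q_{\rm loc}$. Nor do I claim nonexistence for every $\varepsilon$.

### Method

Theorem 1 follows Shao and Wang in using Foschi's inhomogeneous Strichartz estimates. We combine them with a chain rule for $|u|^p$ that allows almost $p+1/r$ derivatives in $L^r$. Estimates of this kind go back to Bourdaud–Meyer [2], Oswald [13] and Kateb [8]; see also [14]. We prove the scale-invariant version that we need.

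For Theorem 2 we construct smooth data whose solution vanishes to first order on a piece of an incoming light cone. The nonlinearity then creates a singularity of order $p+1$ on the cone. The coefficient of this singularity has a sign, so later interactions cannot cancel it. Focusing amplifies it to size $\rho^{\,p+1-m}$ at distance $\rho$ from the vertex. However, every weak solution is $O(\rho^{-\alpha})$ on average over balls of radius $\rho$. These two facts conflict exactly when $s_c>p+\frac32$.

## 2. A chain rule

Let $S_j$ be the usual smooth projection to frequencies $\lesssim2^j$, let $P_j=S_j-S_{j-1}$, and set $\|u\|_{\dot B^s_{r,b}}=\|2^{js}\|P_ju\|_r\|_{\ell^b}$. See [1] for standard facts on these spaces.

**Proposition 4.** Let $1<p\le r<\infty$, $1<r_0,r_1<\infty$, $1\le b\le\infty$ and $\frac1{r_1}=\frac{p-1}r+\frac1{r_0}$. If $0<s<p+\frac1{r_1}$, then for $u\in L^r(\mathbb R^n)$,

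$$\||u|^p\|_{\dot B^s_{r_1,b}}\lesssim\|u\|_r^{p-1}\|u\|_{\dot B^s_{r_0,b}}.$$

If $p$ is an even integer, this holds for all $s>0$.

**Proof.** Replacing $u$ by $u-S_{-N}u$ and using Fatou's lemma as $N\to\infty$, we may assume that $S_ju=0$ for very negative $j$. Normalize $\|u\|_r=1$.

Fix $0<\mu<s$. If $p$ is not even, require also $s+\mu<p+1/r_1$. Fix an integer $k>\max(2p,s+\mu)$ and define the frequency envelope

$$E_j=2^{-js}\sup_l2^{-\mu|j-l|}2^{ls}\|P_lu\|_{r_0}.$$

Since $\|2^{js}E_j\|_{\ell^b}\lesssim\|u\|_{\dot B^s_{r_0,b}}$, it suffices to prove $\|P_j|u|^p\|_{r_1}\lesssim E_j$.

Put $h=2^{-j}$ and $v=S_ju$. Hölder's inequality gives

$$\||u|^p-|v|^p\|_{r_1}\lesssim\|u-v\|_{r_0}\lesssim E_j.$$

By the standard bound of $P_j$ by $k$-th differences, it remains to show

$$\sup_{|y|\le h}\|\Delta_y^k(|v|^p)\|_{r_1}\lesssim E_j.\tag{2}$$

*Step 1: derivatives of $v$.* Let $R=k+n$ and

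$$b_i(x)=h^i\sup_{|z-x|\le Rh}|\nabla^iv(z)|.$$

The function $\nabla^iv$ is reproduced by a Schwartz kernel at scale $h$, so $\|b_i\|_a\lesssim h^i\|\nabla^iv\|_a$ for $a\ge1$. Put $\frac1{r(\vartheta)}=\frac{1-\vartheta}r+\frac\vartheta{r_0}$ for $0\le\vartheta\le1$. Then $\|P_lu\|_{r(\vartheta)}\lesssim E_l^\vartheta$, and hence

$$\|b_i\|_{r(\vartheta)}\lesssim\sum_{l\le j}2^{i(l-j)}E_l^\vartheta\lesssim E_j^\vartheta\qquad\text{if } i>\vartheta(s+\mu).\tag{3}$$

In particular, $\|b_i\|_{r(i/k)}\lesssim E_j^{i/k}$ for $1\le i\le k$, and this is trivially true for $i=0$. If $p$ is even, Leibniz's rule gives

$$|\Delta_y^k(v^p)|\lesssim\sum_{i_1+\dots+i_p=k}b_{i_1}\cdots b_{i_p},$$

and (2) follows by Hölder's inequality.

From now on $p$ is not even. Set $q=pr_1=r(1/p)$, so that $(s+\mu)/p<1+1/q<2$. By (3), the function $e=b_2+\dots+b_k$ satisfies $\|e\|_q\lesssim E_j^{1/p}$.

*Step 2: a pointwise bound.* Define, with $0/0=0$,

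$$H_h[v]=\frac{(h|\nabla v|)^2}{h|\nabla v|+|v|}.$$

We claim that, for $|y|\le h$,

$$|\Delta_y^k(|v|^p)|\lesssim H_h[v]^p+e^p+\sum_{k/p\le i\le k}|v|^{p-k/i}b_i^{k/i}.\tag{4}$$

Fix $x$ and put $d=h|\nabla v(x)|$, so that $b_1\le d+Re$.

Suppose first that $|v(x)|\le2R^2(d+e)$. Then the left side of (4) is $O((d+e)^p)$. Either $d\le e$, or $|v(x)|\lesssim d$ and so $d\lesssim H_h[v](x)$. In both cases (4) holds.

Otherwise $|v|$ is comparable to $|v(x)|$ on $B(x,Rh)$. The chain rule and the weighted arithmetic–geometric mean inequality bound the left side by a constant times

$$|v|^p\sum_{\substack{i_1+\dots+i_l=k\\ i_\nu\ge1}}\ \prod_\nu\frac{b_{i_\nu}}{|v|}\lesssim\sum_{i=1}^k|v|^{p-k/i}b_i^{k/i}.$$

Since $d,e\le|v|$ and $k>2p$, the term $i=1$ is $O((d^2/|v|)^p+e^p)$, and $d^2/|v|\le2H_h[v]$. The terms with $2\le i<k/p$ are at most $e^p$. This proves (4).

By Step 1 and Hölder's inequality, all terms in (4) except the first have $L^{r_1}$ norm $O(E_j)$. It remains to prove

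$$Z_j:=\|H_{2^{-j}}[S_ju]\|_q\lesssim E_j^{1/p}.\tag{5}$$

*Step 3: the zero set.* Let $\ell$ be affine, let $K$ be a cube of side $h$, and let $0<\tau\le1$. Then

$$\|H_{\tau h}[\ell]\|_{L^q(K)}\le C_0\tau^{1+1/q}\|H_h[\ell]\|_{L^q(K)}.\tag{6}$$

To see this, normalize $h=|\nabla\ell|=1$ and put $a=\min_K|\ell|$. The norm on the right is $\gtrsim(1+a)^{-1}$. If $a\ge1$, the left side is at most $\tau^2/a$. If $a<1$, its $q$-th power is $\lesssim\int_{\mathbb R}\tau^{2q}(\tau+|z|)^{-q}dz\lesssim\tau^{q+1}$.

Both partial derivatives of $d^2/(d+z)$ are bounded by $1$ for $d,z>0$. Therefore

$$|H_h[v_1]-H_h[v_2]|\le|v_1-v_2|+h|\nabla(v_1-v_2)|.\tag{7}$$

Tile $\mathbb R^n$ by cubes of side $h$. On each cube let $\ell$ be the first-order Taylor polynomial of $v$ at the centre. There $|v-\ell|+h|\nabla(v-\ell)|\lesssim b_2$. By (6) and (7),

$$\|H_{\tau h}[v]\|_q\le C_0\tau^{1+1/q}Z_j+CE_j^{1/p}.$$

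Take $\tau=2^{-N}$, and use (7) to replace $v$ by $S_{j+N}u$. This gives

$$Z_{j+N}\le C_02^{-N(1+1/q)}Z_j+C_NE_j^{1/p}.$$

Now $E_j\le2^{N(s+\mu)}E_{j+N}$ and $(s+\mu)/p<1+1/q$. For large fixed $N$, the ratios $z_j=Z_j/E_j^{1/p}$ thus satisfy $z_{j+N}\le\frac12z_j+C$. They vanish for very negative $j$, so $z_j\le2C$ for all $j$. This is (5). ∎

## 3. Proof of Theorem 1

Let $\mathcal GF$ be the solution of $\Box u=F$ with zero data, and let $r_*=\frac{2(n+1)}{n-1}$. Strichartz [17] proved $\|\mathcal GF\|_{r_*}\lesssim\|F\|_{r_*'}$. Note that $\frac1{r_*'}-\frac1{r_*}=\frac{p-1}Q$. By finite speed of propagation, on every truncated cone $K=\{0\le t\le T,\ t+|x|\le R\}$ we have

$$\|\mathcal G(|u|^p-|v|^p)\|_{L^{r_*}(K)}\le C\big(\|u\|_{L^Q(K)}^{p-1}+\|v\|_{L^Q(K)}^{p-1}\big)\|u-v\|_{L^{r_*}(K)},\tag{8}$$

with $C$ independent of $K$. Weak solutions satisfy Duhamel's formula. Applying (8) on successive short time intervals gives the following, for every $p>1$.

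**Lemma 5.** Two weak solutions in $L^Q_{\rm loc}\cap L^{r_*}_{\rm loc}$ with the same data coincide. In particular, such a solution is radial if its data are radial.

In Theorem 1 we have $Q\ge\frac{2(n+1)}{n-2}>r_*$, so uniqueness follows.

For existence we use Foschi's theorem [5], also stated in [15]. Let $n\ge4$, $1<q,\tilde q<\infty$ and $2<r,\tilde r<\infty$. Then

$$\|P_0\mathcal GF\|_{L^q_tL^r_x}\lesssim\|P_0F\|_{L^{\tilde q'}_tL^{\tilde r'}_x}$$

provided that

$$\tfrac1q<2m\big(\tfrac12-\tfrac1r\big),\qquad\tfrac1{\tilde q}<2m\big(\tfrac12-\tfrac1{\tilde r}\big),$$

$$\tfrac1q+\tfrac1{\tilde q}=m\big(1-\tfrac1r-\tfrac1{\tilde r}\big)<1,\qquad\tfrac{m-1}r\le\tfrac m{\tilde r},\qquad\tfrac{m-1}{\tilde r}\le\tfrac mr .$$

*Exponents.* Take $0<\gamma<1/Q$ and define

$$\frac1{r_0}=\frac1{r_*}-\frac\gamma{2m},\qquad\frac1{\tilde r}=\frac1{r_*}+\frac\gamma{2m},\qquad\frac1{\tilde q}=\frac2{r_*}-\frac1Q,$$

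$$r_1=\tilde r',\qquad s=\frac n{r_0}-\frac nQ .$$

Then $\tilde q'=Q/p$ and $\frac1{r_1}=\frac{p-1}Q+\frac1{r_0}$. Also $s>0$, because

$$\frac1{r_0}-\frac1Q>\frac{n-1}{2(n+1)}-\frac n{(n-1)Q}\ge\frac{(n-1)^2-n(n-2)}{2(n^2-1)}>0 .$$

Foschi's conditions hold for $(q,r)=(Q,r_0)$:

- $2m(\frac12-\frac1{r_0})=\frac2{r_*}+\gamma>\frac2Q$, so $(Q,r_0)$ is even wave-admissible.
- $2m(\frac12-\frac1{\tilde r})=\frac2{r_*}-\gamma>\frac1{\tilde q}>0$.
- Both sides of the scaling identity equal $\frac2{r_*}<1$.
- The last two conditions follow from $0<m(\frac1{\tilde r}-\frac1{r_0})=\gamma<\frac1{\tilde r}$.

Since $\frac pQ+\frac n{r_1}-\frac1Q-\frac n{r_0}=2$, scaling gives, uniformly in $j$,

$$\|P_j\mathcal GF\|_{L^Q_tL^{r_0}_x}\lesssim\|P_jF\|_{L^{Q/p}_tL^{r_1}_x}.\tag{9}$$

Finally,

$$s-\frac1{r_1}=\frac{n-3}2-\gamma-\frac nQ=s_c-\frac32+\Big(\frac1Q-\gamma\Big).$$

If $s_c<p+\frac32$, we choose $\gamma$ so close to $1/Q$ that $s<p+1/r_1$. If $p$ is even, any $\gamma$ will do.

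*Iteration.* Let $\|u\|_X=\|u\|_{L^Q([0,T);\dot B^s_{r_0,Q})}$. We have $\|\phi\|_Q\lesssim\|\phi\|_{\dot B^s_{r_0,Q}}$ whenever $S_j\phi\to0$ as $j\to-\infty$. This Sobolev embedding follows from Bernstein's inequality by real interpolation, since $r_0<Q$. The low-frequency condition holds at each time for the free solution $u^{(0)}$, and for $\mathcal GF$ with $F\in L^{Q/p}$.

The homogeneous Strichartz estimate [9] and $Q\ge2$ give

$$\|u^{(0)}\|_X\lesssim\|(f,g)\|_{\dot H^{s_c}\times\dot H^{s_c-1}}.$$

By (9), Minkowski's inequality, and Proposition 4 with $r=b=Q$,

$$\|\mathcal G|u|^p\|_X\lesssim\||u|^p\|_{L^{Q/p}_t\dot B^s_{r_1,Q}}\lesssim\|u\|_{L^Q}^{p-1}\|u\|_X .$$

The number $a=\|u^{(0)}\|_X$ is small if $T$ is small, or if the data are small and $T=\infty$. By induction, the iterates $u^{(i+1)}=u^{(0)}+\mathcal G|u^{(i)}|^p$ then satisfy $\|u^{(i)}\|_X\le2a$ and $\|u^{(i)}\|_{L^Q}\lesssim a$.

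By (8) they converge in $L^{r_*}(K)$ on every cone $K$. The limit $u$ lies in $L^Q$ by Fatou's lemma. Another application of (8) gives $u=u^{(0)}+\mathcal G|u|^p$. ∎

## 4. The singularity of $|v|^p$ has a sign

From now on $p>1$ is not an even integer. We write $C^\tau=C^{l,\vartheta}$, where $\tau=l+\vartheta$, $l$ is an integer and $0<\vartheta\le1$. Fix an integer $k>p+1$ and non-integers $\sigma',\sigma$ with

$$p<\sigma'<\sigma<p+1,\qquad\theta:=\frac{p+1}{\sigma+1/p}<1 .$$

Put $\lambda=p+1-\sigma>0$.

Since $|z|^p$ is not a polynomial on $(-1,1)$, there is $\psi\in C_c^\infty(-1,1)$ orthogonal to all polynomials of degree at most $k$ and with $\int|z|^p\psi=1$. For a function $F$ on $[-1,1]$ and an interval $I$, define

$$A_hF=h^{-p}\int F(hz)\psi(z)\,dz,\qquad\omega(F,I)=|I|^{-p}\inf_{\deg P\le k}\|F-P\|_{L^\infty(I)},$$

$$\mathcal N(F)=\sup_{I\subset[-1,1]}\omega(F,I)+\sum_{i\ge0}(A_{2^{-i}}F)_- ,$$

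where $a_-=\max(-a,0)$. The functional $\mathcal N$ is subadditive and positively homogeneous. Also $|A_hF|\lesssim\omega(F,[-h,h])$.

We use the following standard facts on $[-1,1]$.

- **(H1)** $\||v|^p\|_{C^\tau}\lesssim\|v\|_{C^\tau}^p$ for $1\le\tau\le p$. This is the chain rule, and it also holds in two variables.
- **(H2)** $\omega(F,I)\lesssim|I|^{\tau-p}\|F\|_{C^\tau}$ for $p\le\tau\le p+1$, by Taylor's theorem. Hence $\mathcal N(F)\lesssim\|F\|_{C^{\sigma'}}$.
- **(H3)** $\|v\|_{C^{\sigma'}}\le\zeta\|v\|_{C^\sigma}+C_\zeta\|v\|_{L^p}$ for all $\zeta>0$. Moreover, $\|v\|_{C^\sigma}$ is equivalent to $\|v\|_{L^p}$ plus the top-order Hölder seminorm.
- **(H4)** $\|v\|_{C^\sigma}\lesssim\|v\|_{L^p}+\sup_I|I|^\lambda\,\omega(v',I)$, where $I$ runs over the subintervals whose length is a power of $2$. This is Campanato's characterization [3] of $C^\sigma$ for non-integer $\sigma$.

**Lemma 6.** Let $v\in C^\sigma[-1,1]$.

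1. As $h\to0$, $A_h|v|^p$ tends to $|v'(0)|^p$ if $v(0)=0$, and to $0$ otherwise.
2. $\mathcal N(|v|^p)\lesssim\|v\|_{L^p}^{p-\theta}\|v\|_{C^\sigma}^\theta$.

**Proof.** Suppose first that $\|v\|_{C^\sigma}\le1$, and put $a=|v(0)|$.

Let $h\le a/2$. The function $V(z)=v(az/2)/a$ is bounded in $C^\sigma$ and satisfies $|V|\ge\frac12$. Thus $|V|^p$ is bounded in $C^\sigma$, and

$$A_h|v|^p=2^pA_{2h/a}|V|^p=O\big((h/a)^{\sigma-p}\big).$$

Let $a/2<h\le1$. Then $v(hz)/h=v'(0)z+O(a/h+h^{\min(\sigma-1,1)})$, so

$$A_h|v|^p=|v'(0)|^p+O\big(a/h+h^{\min(\sigma-1,1)}\big).$$

This proves part 1. The error terms have bounded sums over dyadic $h$, and the main term is nonnegative. With (H1), (H2) and homogeneity, we obtain

$$\mathcal N(|v|^p)\lesssim\|v\|_{C^\sigma}^p.\tag{10}$$

For general $v\ne0$, choose a dyadic $\ell\le1$ with $\ell^{\sigma+1/p}\sim\|v\|_{L^p}/\|v\|_{C^\sigma}$, and put $B=\ell^{-1/p}\|v\|_{L^p}$. By (H3), the functions $v(x_0+\ell\,\cdot)$ with $|x_0|\le1-\ell$ have $C^\sigma$ norm $O(B)$.

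Apply (10) to these functions. It shows that the intervals with $|I|\le2\ell$ and the scales $2^{-i}\le\ell$ contribute $O(\ell^{-p}B^p)$ to $\mathcal N(|v|^p)$. The larger intervals and scales obey the same bound, because $\|v\|_\infty\lesssim B$. Finally, $\ell^{-p}B^p\sim\|v\|_{L^p}^{p-\theta}\|v\|_{C^\sigma}^\theta$. ∎

## 5. Smooth data that create a singularity

From now on $r$ is the spatial radius, and $x,y$ are real coordinates. For radial $u$ put

$$w=r^mu,\qquad\xi=t+r-1,\qquad\eta=r-t+1 .$$

In the region $r=(\xi+\eta)/2>0$, equation (1) becomes $w_{tt}-w_{rr}=4G$, that is,

$$-w_{\xi\eta}=G(r,w):=\tfrac14\big(r^{-m(p-1)}|w|^p-m(m-1)r^{-2}w\big).\tag{11}$$

For $0<\delta\le1$ put $\Gamma(r,W)=-\delta^{-1}G(r,\delta W)$. Choose $C_0$, independent of $\delta$, with $|\Gamma|+|\partial_W\Gamma|\le C_0$ for $\frac12\le r\le2$ and $|W|\le2$.

Let $\rho_j=2^{-j}$. Fix $J$ so large that $L=4\rho_J$ satisfies $L\le\frac1{16}$ and $4LC_0\le1$. Set

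$$\mathcal T=\{t\ge0,\ |r-1|+t\le L\},\qquad\eta_*=2-\tfrac34L .$$

The segment $\{|\xi|\le L/2,\ \eta=\eta_*\}$ lies in the interior of the triangle $\mathcal T$. We measure the singularity of $w$ on it by

$$a_l(w)=A_{\rho_l}\big[w_\xi(\cdot,\eta_*)\big],\qquad l\ge J .$$

**Proposition 7.** For $0<\delta\le1$ there are radial $f_\delta,g_\delta\in C_c^\infty(\{|r-1|<\frac18\})$ with $\|(f_\delta,g_\delta)\|_{C^i}\le C_i\delta$ for every $i$, and with the following property. Equation (11) with data $r^m(f_\delta,g_\delta)$ has a continuous solution $w_\delta$ on $\mathcal T$, and $a_l(w_\delta)$ tends to a strictly positive limit as $l\to\infty$.

**Proof.** Use the coordinates $x=-\xi$, $y=2-\eta$ on the square $S=[-2L,2L]^2$. The initial line is $x=y$, and $\mathcal T=\{-L\le x\le y\le L\}$.

Let $E(z)=e^{-1/z}$ for $z>0$ and $E(z)=0$ otherwise. Put

$$\phi(y)=\frac{E(L/2-y)}{E(L/2-y)+E(y-L/4)} .$$

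Then $\phi=1$ for $y\le L/4$, and $\phi=0$ exactly for $y\ge L/2$. Moreover $|\phi^{(i)}|\le C_{i,\zeta}\phi^{1-\zeta}$ for all $i$ and all $0<\zeta<1$.

By the choice of $L$, the contraction principle gives a continuous solution $W$ on $S$, with $|W|\le2$, of

$$W(x,y)=\phi(y)+x+\int_0^x\!\!\int_0^y\Gamma(r,W)\,dy'dx'.$$

Then $w_\delta=\delta W$ solves (11), and

$$W_x=1+\int_0^y\Gamma\,dy'\in\big[\tfrac12,\tfrac32\big],\qquad W_y=\phi'(y)+\int_0^x\Gamma\,dx'.\tag{12}$$

On $\Omega=S\cap(\{x>0\}\cup\{y<L/4\})$ it follows that $W\gtrsim\phi(y)+|x|>0$.

*Smoothness on $\Omega$.* All bounds here are uniform in $\delta$. We claim that each $\partial_y^iW$ exists, is continuous on $\Omega$, and satisfies

$$|\partial_y^iW|\le C_{i,\zeta}W^{1-\zeta}\qquad\text{for all }0<\zeta<1 .$$

This is clear for $i=0$. Assume it up to order $i$. The $y$-derivatives of $W^p$ of order at most $i$ are sums of terms

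$$c\,W^{p-l}\prod_{\nu=1}^l\partial_y^{i_\nu}W=O(W^{p-l\zeta}),\qquad l\le i.$$

Taking $\zeta$ small shows that they are bounded on $\Omega$. Horizontal segments from points of $\Omega$ to $\{x=0\}$ stay in $\Omega$, except possibly for their endpoint. We may therefore differentiate the second identity in (12) $i$ times under the integral. The result is $\partial_y^{i+1}W=\phi^{(i+1)}(y)+O(|x|)$, which proves the claim.

Vertical segments from points of $\Omega$ to $\{y=0\}$ stay in $\Omega$. So if $W$ is $i$ times continuously differentiable on $\Omega$, then so is $W_x$, by (12) and $W>0$. As $\partial_y^{i+1}W$ is continuous, $W$ is $i+1$ times continuously differentiable. Hence $W\in C^\infty(\Omega)$, with uniform bounds on compact subsets.

The diagonal $x=y$ is such a subset. We take $(f_\delta,g_\delta)$ to be the Cauchy data of $r^{-m}w_\delta$, multiplied by a fixed cutoff supported in $|r-1|<2L$ and equal to $1$ near $|r-1|\le L$.

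*The singularity.* Iterating (H1) in the first identity of (12) shows that $w_\delta(\cdot,\eta)$ is bounded in $C^{p+1}$ on $S$. Also

$$\partial_\xi w_\delta(\xi,\eta_*)=-\delta+\int_{\eta_*}^2G\,d\eta .$$

Apply $A_{\rho_l}$. The linear part of $G$ contributes $o(1)$, by (H2). For the nonlinear part, apply Lemma 6(1) to $r^{-m(p-1)/p}w_\delta$. Dominated convergence is justified by (H1) and (H2). Since $w_\delta(0,\eta)=\delta\phi(2-\eta)$, we get

$$\lim_{l\to\infty}a_l(w_\delta)=\frac14\int_{\eta_*}^{2-L/2}(\eta/2)^{-m(p-1)}|\partial_\xi w_\delta(0,\eta)|^p\,d\eta .$$

This is positive because $|\partial_\xi w_\delta|\ge\delta/2$. ∎

## 6. An estimate for all radial weak solutions

In this section $u$ is an arbitrary radial weak solution on $[0,2)$ with smooth radial data, and $w=r^mu$. Constants do not depend on $u$ unless this is indicated.

**Lemma 8.**

1. On $\mathcal T$, $w$ belongs to $C^{p+1}$ and is determined by the data on $|r-1|\le L$. If these data are uniformly close to $(f_\delta,g_\delta)$, then $w$ is uniformly close to $w_\delta$ on $\mathcal T$.
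2. Let $I\times[\eta_0,\eta_*]$ be a compact rectangle in $\{|\xi|<L/2,\ r>0\}$. On it, $w\in L^p_\eta C^{p+1}_\xi$ and

$$w_\xi(\cdot,\eta)=w_\xi(\cdot,\eta_*)+\int_\eta^{\eta_*}G\,d\eta'.\tag{13}$$

We use (13) to define $w_\xi(\cdot,\eta)\in C^p$ for every $\eta$.

**Proof.** Away from $r=0$ we have $G\in L^1_{\rm loc}$. D'Alembert's formula therefore holds on $\mathcal T$ and shows that $w$ is continuous there. Gronwall's inequality gives uniqueness and stability. The derivatives $w_t\pm w_r$ are smooth functions plus integrals of $G$ along characteristics. Iterating (H1) gives $w\in C^{p+1}(\mathcal T)$.

For part 2, fix $\xi_0\in I$ and let $\Phi=\int_{\xi_0}^\xi\int_\eta^{\eta_*}G$. This function is continuous, and $(w-\Phi)_{\xi\eta}=0$ near the rectangle. Since $w$ is continuous near the edge $\eta=\eta_*$, it follows that

$$w(\xi,\eta)=w(\xi,\eta_*)+c(\eta)+\Phi(\xi,\eta)$$

for some $c\in L^p$. This gives (13) and $w\in L^p_\eta L^\infty_\xi$. Hence $G\in L^1_\eta L^\infty_\xi$, and (13) gives $w\in L^p_\eta C^1_\xi$.

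If $w\in L^p_\eta C^\tau_\xi$ with $1\le\tau\le p$, then $G\in L^1_\eta C^\tau_\xi$ by (H1). So $w\in L^p_\eta C^{\tau+1}_\xi$ by (13). Finitely many steps finish the proof. ∎

### Boxes

Put $Y=\eta_*/\rho_J\ge5$. For $j\ge J$, let $\mathcal I_j$ be the set of all intervals $I=[b-\rho_j,b+\rho_j]$ contained in $[-\rho_J,\rho_J]$. To such an $I$ attach the interval

$$I^\sharp=[-b+2\rho_j,\,-b+Y\rho_j].$$

On the box $I\times I^\sharp$ we have $r\sim\rho_j$, $\eta\le\eta_*$ and $L/4\le t\le1+L/4$. The box corresponds to a set $B_I\subset\mathbb R^{1+n}$ of diameter $O(\rho_j)$. Define

$$v_I(x,y)=\rho_j^{-p-1}w(b+\rho_jx,\,-b+\rho_jy)\quad\text{on }[-1,1]\times[2,Y],$$

$$M_j=\sup_{I\in\mathcal I_j}\|v_I\|_{L^p},\qquad\beta=m-p-1,\qquad\kappa=\beta-\alpha=s_c-p-\tfrac32 .$$

A change of variables gives

$$\|v_I\|_{L^p}\lesssim\rho_j^\beta\Big(\rho_j^{-n-1}\int_{B_I}|u|^p\Big)^{1/p}.\tag{14}$$

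We now use the test function method (see [11]). Take a ball of radius $\rho$ whose double lies in $0<t<2$. Let $0\le\chi\le1$ be a standard cutoff, equal to $1$ on the ball and supported in its double. Put $\varphi=\chi^i$ with an integer $i\ge2p'$. Then

$$\int|u|^p\varphi=\int u\,\Box\varphi\lesssim\rho^{-2}\int|u|\varphi^{1/p}.$$

Hölder's inequality gives $\int|u|^p\varphi\lesssim\rho^{n+1-\alpha p}$. Covering $B_I$ by boundedly many such balls of radius $\rho_j/4$, we obtain the universal bound

$$M_j\le C\rho_j^\kappa .\tag{15}$$

**Proposition 9.** If $\sup_jM_j<\infty$, then for every $K\ge J$,

$$\sum_{l=J}^Ka_l(w)\le C\sum_{j=J}^K\ \sup_{i\ge j}M_i,\tag{16}$$

where $C$ is independent of $u$ and $K$.

**Proof.** For $I\in\mathcal I_j$, equation (11) rescales to

$$-\partial_x\partial_yv_I=G_I:=\rho_j^{-(p-1)\kappa}|c_1v_I|^p+c_2v_I,$$

where $c_1,c_2$ are fixed smooth functions on $[-1,1]\times[2,Y]$. Define

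$$N_j=\sup_{I\in\mathcal I_j}\|v_I\|_{L^p_yC^\sigma_x},$$

$$D_j=\sup_{I\in\mathcal I_j}\int_2^Y\Big(\mathcal N(G_I(\cdot,y))+\|\partial_xv_I(\cdot,y)\|_\infty\Big)dy .$$

For fixed $j$, each box lies in one of finitely many rectangles of the kind in Lemma 8. Thus $N_j<\infty$.

*Step 1: the source is sublinear in the high norm.* By Lemma 6(2), Hölder's inequality in $y$, and (15), the nonlinear term contributes to $D_j$ at most

$$C\rho_j^{-(p-1)\kappa}M_j^{p-\theta}N_j^\theta\lesssim M_j^{1-\theta}N_j^\theta .$$

The other terms are controlled by (H2) and (H3). Since $\theta<1$, for every $\zeta>0$ we get

$$D_j\le\zeta N_j+C_\zeta M_j.\tag{17}$$

*Step 2: transport in both directions.* Write $\omega(I',\eta)=\omega(w_\xi(\cdot,\eta),I')$. This quantity is invariant under the rescaling that defines $v_I$. By (13), if $I'\subset I\in\mathcal I_j$, then $\omega(I',\eta)$ varies by at most $D_j$ as $\eta$ ranges over $I^\sharp$.

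The second term in $D_j$ gives $\inf_{\eta\in I^\sharp}\omega(I,\eta)\le D_j$. Hence

$$\omega(I,\eta)\le2D_j\qquad(I\in\mathcal I_j,\ \eta\in I^\sharp).\tag{18}$$

Let $I'\in\mathcal I_l$ and $I\in\mathcal I_j$ with $I'\subset I$. They belong to a chain $I_l\subset I_{l-1}\subset\dots\subset I_J$ with $I_i\in\mathcal I_i$. The centres of $I_i$ and $I_{i+1}$ differ by at most $\rho_{i+1}$. Since $Y\ge5$, the left endpoint of $I_i^\sharp$ lies in $I_{i+1}^\sharp$. Also $\eta_*\in I_J^\sharp$.

Following the chain in either direction, we find for $\eta\in I^\sharp$ that

$$\omega(I',\eta)\le C_u+\sum_{i=J}^jD_i,\qquad\omega(I',\eta)\le2\sum_{i=j}^lD_i .$$

Here $C_u=\sup_{I'}\omega(I',\eta_*)$ is finite by Lemma 8(1). By (H4),

$$N_j\lesssim M_j+C_u+\sum_{i=J}^jD_i,\tag{19}$$

$$N_j\lesssim M_j+\sum_{i\ge j}2^{-\lambda(i-j)}D_i.\tag{20}$$

*Step 3: a bound for $D_j$.* Let $\Sigma_j=\sum_{i=J}^jD_i$. Since $M_j$ is bounded, (17) and (19) give $\Sigma_j-\Sigma_{j-1}\le C\zeta\Sigma_j+C_{\zeta,u}$. Taking $\zeta$ small yields $\Sigma_j=O_u(2^{\lambda j/2})$. Consequently

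$$D_j^*:=\sup_{i\ge j}2^{-\lambda(i-j)/2}D_i<\infty .$$

For $i\ge j$, (17) and (20) give

$$D_i\le C_\zeta M_i+C\zeta\,2^{\lambda(i-j)/2}D_j^* .$$

Choose $\zeta$ with $C\zeta\le\frac12$ and absorb the last term. With a constant independent of $u$, we obtain

$$D_j\le D_j^*\lesssim\sup_{i\ge j}M_i.\tag{21}$$

*Step 4: the sign.* Let $G_j=G_I$ for the centred interval $I=[-\rho_j,\rho_j]$. The corresponding intervals $I^\sharp=[2\rho_j,Y\rho_j]$, $J\le j\le l$, cover $[2\rho_l,\eta_*]$. By (13), (18) and rescaling,

$$\begin{aligned}a_l(w)&=A_{\rho_l}\big[w_\xi(\cdot,2\rho_l)\big]-\int_{2\rho_l}^{\eta_*}A_{\rho_l}G\,d\eta\\&\le CD_l+\sum_{j=J}^l\int_2^Y\big(A_{2^{j-l}}G_j(\cdot,y)\big)_-\,dy .\end{aligned}$$

Sum over $J\le l\le K$. For fixed $j$, the sum of the integrals over $l\ge j$ is at most $D_j$, by the definition of $\mathcal N$. Thus $\sum_{l=J}^Ka_l(w)\le C\sum_{j=J}^KD_j$, and (21) proves (16). ∎

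**Corollary 10.** Let $0<\delta\le1$.

1. If the data of $u$ equal $(f_\delta,g_\delta)$ on $|r-1|\le L$, then $M_j$ does not tend to $0$.
2. Suppose $\kappa>0$. For all $c$ in a neighbourhood of $1$, no radial weak solution on $[0,2)$ has smooth data equal to $c(f_\delta,g_\delta)$ on $|r-1|\le L$.

**Proof.** In part 1, Lemma 8 gives $w=w_\delta$ on $\mathcal T$. By Proposition 7, the left side of (16) divided by $K$ has a positive limit. If $M_j\to0$, the right side is $o(K)$, a contradiction.

If $\kappa>0$, then (15) and (16) give $\sum_{l=J}^Ka_l(w)\le C_1$ for all $K$ and all $u$. Choose $K$ with $\sum_{l=J}^Ka_l(w_\delta)>C_1$. Integration by parts shows that this finite sum is continuous in $w$ for the uniform norm on $\mathcal T$. Part 2 now follows from Lemma 8(1). ∎

## 7. Proof of Theorem 2

Let $(\varepsilon_\nu)_{\nu\ge1}$ list the positive rationals, each infinitely often. Define

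$$u_0(r)=\sum_\nu\varepsilon_\nu^{-1}2^{\alpha\nu}f_{\delta_\nu}(2^\nu r),\qquad u_1(r)=\sum_\nu\varepsilon_\nu^{-1}2^{(\alpha+1)\nu}g_{\delta_\nu}(2^\nu r).$$

Choose $\delta_\nu$ so small that the $\nu$-th terms have $C^\nu(\mathbb R^n)$ norm at most $2^{-\nu}$. Then $u_0,u_1\in C_c^\infty(\mathbb R^n)$. Terms with different $\nu$ are supported in disjoint annuli.

Suppose $U$ is a weak solution on $[0,T)$ with data $\varepsilon(u_0,u_1)$. If $2^{1-\nu}\le T$, then

$$u=2^{-\alpha\nu}U(2^{-\nu}\,\cdot\,)$$

is a weak solution on $[0,2)$. Its data are smooth and radial, and equal $(\varepsilon/\varepsilon_\nu)(f_{\delta_\nu},g_{\delta_\nu})$ on $|r-1|\le L$. For rational $\varepsilon$ we choose such a $\nu$ with $\varepsilon_\nu=\varepsilon$.

**(a)** Here $\kappa\ge0$. Thus $s_c>1$, and so $Q>\max(r_*,p)$. If $U\in L^Q_{\rm loc}$, then $u$ is radial by Lemma 5. By (14), Hölder's inequality and $(n+1)/Q=\alpha$,

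$$M_j\lesssim\rho_j^\kappa\sup_{I\in\mathcal I_j}\|u\|_{L^Q(B_I)} .$$

The sets $B_I$ lie in a fixed compact subset of $(0,2)\times\mathbb R^n$, and their measures tend to zero uniformly as $j\to\infty$. Hence $M_j\to0$, contradicting Corollary 10(1).

**(b)** Here $\kappa>0$. By Corollary 10(2), each $\varepsilon_\nu$ has an open neighbourhood $O_\nu\subset(0,\infty)$ such that no radial weak solution exists on $[0,2^{1-\nu})$ when $\varepsilon\in O_\nu$. The set $\bigcap_N\bigcup_{\nu\ge N}O_\nu$ is a $G_\delta$ containing all positive rationals. For $\varepsilon$ in this set, there is no radial weak solution on any interval $[0,T)$.

**(c)** Here $\beta=\frac{n-3}2-p>0$. If $U$ is locally bounded, then $u$ is radial by Lemma 5, and (14) gives $M_j=O_u(\rho_j^\beta)\to0$. This again contradicts Corollary 10(1). ∎
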